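\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{ques}[teo]{Question}
\newtheorem{defini}[teo]{Definition}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\SSS}{{\mathbb S}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{The Erd\H{o}s--Ulam problem in non-zero curvature.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a set of points of a hyperbolic space with rational mutual distances either lies on a geodesic or has cardinality bounded in terms of the dimension alone. We obtain the corresponding structure theorem for spheres and for a class of semi-algebraic metrics. In dimension two and curvature $\pm1$ the optimal bound is three.
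\end{abstract}

\maketitle

\section{Introduction.}

Anning and Erd\H{o}s \cite{AE} showed in 1945 that an infinite subset of the Euclidean plane with integer mutual distances lies on a line. Their theorem led to two well-known questions, due to Ulam and to Erd\H{o}s respectively.

\begin{ques}\label{q}
(a) Is there a dense subset of the plane all of whose distances are rational?

(b) Are there arbitrarily large sets with integer distances, with no three points on a line and no four on a circle?
\end{ques}

Solymosi and de Zeeuw \cite{SZ} showed that lines and circles are the only irreducible algebraic curves containing an infinite rational distance set. Lang's conjecture on rational points implies a negative answer to both questions (see \cite{ABT}). Greenfeld, Iliopoulou and Peluse \cite{GIP} proved unconditionally that a set as in (b) has cardinality at most polylogarithmic in its diameter.

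The same questions can be asked in the two other classical geometries. Eppstein \cite{Ep} extended the Anning--Erd\H{o}s theorem to complete Riemannian surfaces of bounded genus, in particular to the hyperbolic plane. His bounds concern integer distances and grow with the diameter. On the two-dimensional sphere, Kedlaya, Kolpakov, Poonen and Rubinstein \cite{KKPR} classified the sets whose distances are rational multiples of $\pi$.

In this paper we answer both parts of question \ref{q} negatively, and unconditionally, in hyperbolic spaces and spheres of every dimension $d\geq2$ and every curvature. We write $\HH^d$ for the hyperbolic space of curvature $-1$ and $\SSS^d\subset\RR^{d+1}$ for the unit sphere. Both carry their geodesic distance. Our main result is the following.

\begin{teo}\label{main}
For each $d\geq 2$ there is a constant $C=C(d)$ such that the following holds for every $\QQ$-vector subspace $\Lambda\subset\RR$ of finite dimension $r$.

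(a) Let $A\subset\HH^d$ have all its distances in $\Lambda$. Then either $A$ lies on a geodesic or $|A|\leq C^{r+1}$.

(b) Let $A\subset\SSS^d$ have all its distances in $\Lambda+\QQ\pi$. Then there is an orthogonal decomposition
$$
\RR^{d+1}=P_1\oplus\dots\oplus P_k\oplus R,\qquad k\geq0,\quad \dim P_j=2,
$$
such that $A\subset P_1\cup\dots\cup P_k\cup R$ and $|A\cap R|\leq C^{r+1}$.
\end{teo}

A change of curvature multiplies all distances by a constant and does not change $r$. The bounds are therefore independent of the curvature. The planes in (b) cannot be dispensed with: points on orthogonal great circles are at distance $\pi/2$, and each circle contains an infinite set with distances in $\QQ\pi$. The case $r=0$ of (b) describes, in every dimension and up to a bounded number of vectors, the sets of unit vectors whose angles are rational multiples of $\pi$.

\begin{cor}\label{corEU}
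Consider a hyperbolic space or a sphere of dimension $d\geq2$ and of any curvature. A subset with rational distances is nowhere dense. If no three of its points lie on a geodesic, then its cardinality is bounded in terms of $d$ only.
\end{cor}

For surfaces of curvature $\pm1$ we can give the best possible bound.

\begin{teo}\label{four}
Four points of $\HH^2$ or $\SSS^2$ whose mutual distances are algebraic numbers lie on a geodesic.
\end{teo}

In particular a non-collinear integer distance set in $\HH^2$ is a triangle. In the Euclidean plane, by contrast, there are such sets of every finite cardinality at least three \cite{AE}.

A weaker form of theorem \ref{main} needs no symmetry. Let $X\subset\RR^N$ be a semi-algebraic real analytic submanifold and let $\delta$ be a continuous metric on $X$. We call $\delta$ \emph{logarithmic} if it has the following properties.
\begin{enumerate}
\item The function $e^{\delta}$ is semi-algebraic on $X\times X$ and analytic outside the diagonal.
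\item For each $a\in X$ there is $c>0$ such that $\delta(x,a)\geq c\|x-a\|$ for all $x$ near $a$.
\end{enumerate}
The real, complex and quaternionic hyperbolic spaces are examples, since in the ball model
$$
\cosh\delta(x,y)=\frac{|1-\sum \bar x_jy_j|}{\sqrt{(1-\|x\|^2)(1-\|y\|^2)}}.
$$
So is the Hilbert metric of a bounded convex semi-algebraic domain with real analytic boundary.

\begin{teo}\label{general}
Let $\delta$ be a logarithmic metric on $X$. There is a constant $C$ with the following property. If the distances of a finite set $A\subset X$ span a $\QQ$-vector space of dimension $r$, then $A$ is a union of at most $C^{r+1}$ sets, each isometric to a subset of $\RR$.
\end{teo}

Let us outline the proof of theorem \ref{main}. We fix a simplex and attach to a point the exponentials of its distances to the vertices. They are the coordinates of a point on a hypersurface of an algebraic torus, and they lie in a multiplicative group of finite rank. The passage from distances to points of a torus is also the starting point of \cite{KKPR}, where these points are torsion points.

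A theorem of Evertse, Schlickewei and Schmidt \cite{ESS} shows that all but a bounded number of our points lie on translates of one-dimensional subtori contained in the hypersurface. We recall this in section \ref{units}. The key step, carried out in section \ref{tori}, is to show that such a translate always comes from a geodesic through two vertices. Theorem \ref{main} is deduced in section \ref{end}. Theorem \ref{four} rests instead on the Lindemann--Weierstrass theorem and is proved in section \ref{dimtwo}. Theorem \ref{general} is proved in section \ref{semialg}.

All our arguments use the multiplicative structure provided by the exponential. They give nothing in curvature zero, and we make no progress on the Euclidean form of question \ref{q}. Unlike \cite{KKPR}, we do not list the bounded configurations.

\section{Equations in multiplicative groups.}\label{units}

The rank of an abelian group $\Gamma$ is $\dim_\QQ(\Gamma\otimes\QQ)$. We use the following result (\cite{ESS}, theorem 1.1).

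\begin{teo}\label{ESS}
Let $c_1,\dots,c_k\in\CC^*$ and let $H$ be a subgroup of $(\CC^*)^k$ of finite rank $\rho$. The equation
$$
c_1y_1+\dots+c_ky_k=1
$$
has at most $\exp\bigl((6k)^{3k}(\rho+1)\bigr)$ solutions $y\in H$ for which no non-empty subsum of the left hand side vanishes.
\end{teo}

For $t\in(\CC^*)^n$ and $e\in\ZZ^n$ we write $t^e=t_1^{e_1}\cdots t_n^{e_n}$.

\begin{defini}
A zero $t\in(\CC^*)^n$ of a Laurent polynomial $F$ is \emph{movable} if there is $m\in\ZZ^n\setminus\{0\}$ such that
$$
F(t_1u^{m_1},\dots,t_nu^{m_n})=0\quad\text{for all }u\in\CC^*.
$$
\end{defini}

The next statement is a uniform version of Laurent's theorem \cite{La} for hypersurfaces. Its deduction from theorem \ref{ESS} is standard, and we include it in the form we need.

\begin{prop}\label{cosets}
Let $E\subset\ZZ^n$ be finite. There is a constant $C=C(E)$ with the following property. Let $F\neq0$ be a Laurent polynomial with exponents in $E$ and let $\Gamma\subset\CC^*$ be a subgroup of rank at most $r$.

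(a) The zeros of $F$ in $\Gamma^n$ are covered by at most $C^{r+1}$ sets of the form $\{t^m=c\}$, where $c\in\CC^*$ and $m$ is the difference of two distinct elements of $E$.

(b) At most $C^{r+1}$ zeros of $F$ in $\Gamma^n$ are not movable.
\end{prop}

\begin{proof}
Write $F=\sum_{e\in S}c_et^e$ with $S\subset E$ and all $c_e\neq0$. Let $t\in\Gamma^n$ be a zero. A \emph{block} for $t$ is a minimal non-empty subset $B\subset S$ such that $\sum_{e\in B}c_et^e=0$. Every block has at least two elements, and $S$ can be partitioned into blocks.

Fix $B\subset S$ with $|B|\geq2$ and an element $e_B\in B$. If $B$ is a block for $t$, then
$$
\sum_{e\in B\setminus\{e_B\}}\Bigl(-\frac{c_e}{c_{e_B}}\Bigr)t^{e-e_B}=1
$$
and no non-empty subsum vanishes. The tuple $(t^{e-e_B})_{e\in B\setminus\{e_B\}}$ belongs to a homomorphic image of $\Gamma^n$, which has rank at most $nr$. By theorem \ref{ESS} this tuple takes at most $C_0^{r+1}$ values, where $C_0$ depends only on $E$. Letting $B$ vary proves (a).

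Now let $t$ be a zero which is not movable, and choose a partition of $S$ into blocks for $t$. Let $L\subset\ZZ^n$ be generated by the differences $e-e'$ with $e$ and $e'$ in the same block. Suppose that some $m\in\ZZ^n\setminus\{0\}$ is orthogonal to $L$. Then replacing each $t_j$ by $t_ju^{m_j}$ multiplies the sum over a block by a power of $u$, so $t$ is movable. This shows that $L$ has finite index in $\ZZ^n$.

The number of partitions and the index of $L$ are bounded in terms of $E$. For a given partition, the character $e\mapsto t^e$ of $L$ takes at most $C_0^{|E|(r+1)}$ values, by the previous paragraph. Each character of $L$ has $[\ZZ^n:L]$ extensions to $\ZZ^n$. This proves (b).
\end{proof}

\section{The setup.}\label{setup}

We treat the two geometries together. Put $\kappa=1$ in the hyperbolic case and $\kappa=\sqrt{-1}$ in the spherical case. We equip $\RR^{d+1}$ with the form
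$$
\la x,y\ra=x_0y_0-\kappa^2(x_1y_1+\dots+x_dy_d).
$$
Let $X$ be the set of $x$ with $\la x,x\ra=1$, with the extra condition $x_0>0$ in the hyperbolic case. Then $X$ is $\HH^d$ or $\SSS^d$, and its distance $\delta$ satisfies
\begin{equation}\label{dist}
\la x,y\ra=\cosh\bigl(\kappa\,\delta(x,y)\bigr).
\end{equation}
The geodesics are the intersections of $X$ with the planes spanned by two linearly independent points of $X$. A geodesic through $a$ has the unit speed parametrisation
\begin{equation}\label{geod}
s\longmapsto\cosh(\kappa s)\,a+\kappa^{-1}\sinh(\kappa s)\,v,
\end{equation}
where $\la a,v\ra=0$ and $\la v,v\ra=-\kappa^2$.

\begin{lem}\label{linalg}
Let $a\in X$.

(a) The form is definite on $a^\perp$.

(b) If $x\in\RR^{d+1}$ satisfies $\la x,x\ra=\la x,a\ra=1$, then $x=a$.

(c) The form is non-degenerate on every subspace containing $a$. Hence points of $X$ are linearly independent if and only if their Gram determinant is non-zero.
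\end{lem}

\begin{proof}
The form has signature $(1,d)$ or $(d+1,0)$, which gives (a). In (b), the vector $x-a$ lies in $a^\perp$ and is isotropic, so it vanishes. For (c), a subspace $W$ containing $a$ is the orthogonal sum of $\RR a$ and $W\cap a^\perp$.
\end{proof}

Let $\Lambda$ be as in theorem \ref{main}. We put $\Lambda'=\Lambda$ in the hyperbolic case and $\Lambda'=\Lambda+\QQ\pi$ in the spherical case. In both cases
$$
\Gamma:=\exp(\kappa\Lambda')
$$
is a subgroup of $\CC^*$ of rank at most $r$.

\section{Algebraic distances in dimension two.}\label{dimtwo}

In this section we prove theorem \ref{four}. The Lindemann--Weierstrass theorem asserts that the exponentials of distinct algebraic numbers are linearly independent over $\overline{\QQ}$ (\cite{Ba}, theorem 1.4). As $\kappa$ is a non-zero algebraic number, collecting equal exponents gives the following.

\begin{lem}\label{LW}
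Let $f(s)=\sum_jq_je^{\omega_js}$ be a finite sum with $q_j\in\QQ$ and $\omega_j\in\overline{\QQ}$. If $f(\kappa)=0$, then $f$ vanishes identically.
\end{lem}

We will apply this to a Gram determinant.

\begin{lem}\label{gram}
Let $(\delta_{ij})_{1\leq i,j\leq4}$ be a metric on four points in which all triangle inequalities between three distinct points are strict. Then
$$
D(s)=\det\bigl(\cosh(s\delta_{ij})\bigr)
$$
is non-zero for all large real $s$.
\end{lem}

\begin{proof}
Put $c_{ij}=\cosh(s\delta_{ij})$ and
$$
S_1=\delta_{12}+\delta_{34},\qquad S_2=\delta_{13}+\delta_{24},\qquad S_3=\delta_{14}+\delta_{23},
$$
$$
Q_1=c_{12}c_{34},\qquad Q_2=c_{13}c_{24},\qquad Q_3=c_{14}c_{23}.
$$
After renumbering the points we may assume that $S_1\geq S_2\geq S_3$. As $s\to+\infty$ we have $Q_k\sim e^{sS_k}/4$. Expanding the determinant gives
\begin{align*}
D={}&Q_1^2+Q_2^2+Q_3^2-2(Q_1Q_2+Q_1Q_3+Q_2Q_3)\\
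&+1-\sum_{i<j}c_{ij}^2+2\sum_{i<j<k}c_{ij}c_{jk}c_{ik}.
\end{align*}
The number $S_2+S_3$ is the length of a closed path through the four points. By the strict triangle inequalities it exceeds the perimeter of each of the four triangles, hence also each $2\delta_{ij}$. The second line is therefore $o(Q_2Q_3)$.

If $S_1>S_2$, then $D\sim Q_1^2$. If $S_1=S_2=S_3$, then $D\sim-3Q_1^2$. There remains the case $S_1=S_2>S_3$, in which
$$
2(Q_1-Q_2)=\cosh s(\delta_{12}-\delta_{34})-\cosh s(\delta_{13}-\delta_{24}).
$$
Both $|\delta_{12}-\delta_{34}|$ and $|\delta_{13}-\delta_{24}|$ are at most $S_3$, so $Q_1-Q_2=O(Q_3)$. It follows that
$$
D=(Q_1-Q_2)^2+Q_3^2-2Q_3(Q_1+Q_2)+o(Q_2Q_3)\sim-4Q_1Q_3.
$$
In each case $D(s)\neq0$ for large $s$.
\end{proof}

We now prove theorem \ref{four}. Let $d=2$ and let $x_1,\dots,x_4\in X$ be distinct points with algebraic distances $\delta_{ij}$. They are linearly dependent in $\RR^3$, so $D(\kappa)=0$ by (\ref{dist}). By lemma \ref{LW}, the function $D$ vanishes identically. By lemma \ref{gram}, some triangle inequality is an equality. We may assume that $\delta_{13}=\alpha+\beta$, where $\alpha=\delta_{12}$ and $\beta=\delta_{23}$.

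The points $x_1,x_2,x_3$ then lie in this order on a geodesic $L$, and (\ref{geod}) gives
$$
\sinh\bigl(\kappa(\alpha+\beta)\bigr)x_2=\sinh(\kappa\beta)\,x_1+\sinh(\kappa\alpha)\,x_3.
$$
We pair this relation with $x_4$ and apply lemma \ref{LW}. We find that for all $s$
$$
\sinh\bigl(s(\alpha+\beta)\bigr)\cosh(s\delta_{24})
=\sinh(s\beta)\cosh(s\delta_{14})+\sinh(s\alpha)\cosh(s\delta_{34}).
$$
All three terms are positive for $s>0$. Comparing their rates of growth, we get
$$
\alpha+\beta+\delta_{24}=\max(\beta+\delta_{14},\ \alpha+\delta_{34}).
$$
Thus $\delta_{14}=\delta_{12}+\delta_{24}$ or $\delta_{34}=\delta_{32}+\delta_{24}$. So $x_4$ lies on a geodesic through $x_1$ and $x_2$, or on one through $x_3$ and $x_2$. In the spherical case $\alpha,\beta<\pi$, so in both geometries this geodesic is $L$. This proves theorem \ref{four}.

\section{Subtori and geodesics.}\label{tori}

The following proposition is the heart of the proof of theorem \ref{main}. Nothing is assumed about the distances between the $a_j$. The Euclidean analogue is false: the points at rational distance from the vertices of a triangle with rational sides are dense in the plane \cite{Al}.

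\begin{prop}\label{simplex}
There is a constant $C_1=C_1(d)$ with the following property. Let $a_0,\dots,a_d\in X$ be linearly independent. All but at most $C_1^{r+1}$ of the points $x\in X$ such that
$$
\delta(x,a_j)\in\Lambda'\qquad(0\leq j\leq d)
$$
lie on a geodesic through two of the $a_j$.
\end{prop}

\begin{proof}
Let $b_0,\dots,b_d$ be the basis dual to $a_0,\dots,a_d$ for the form $\la\ ,\ \ra$. Each $b_j$ is orthogonal to a point of $X$. By lemma \ref{linalg}(a),
\begin{equation}\label{aniso}
\la b_j,b_j\ra\neq0.
\end{equation}
We extend the form bilinearly to $\CC^{d+1}$, and for $t\in(\CC^*)^{d+1}$ we put
$$
\xi(t)=\sum_{j=0}^d\frac{t_j+t_j^{-1}}{2}\,b_j,\qquad F(t)=\la\xi(t),\xi(t)\ra-1.
$$
The exponents of $F$ lie in $\{-2,\dots,2\}^{d+1}$, and $F\neq0$ by (\ref{aniso}).

Let $x$ be as in the statement. Put $\theta_j=\delta(x,a_j)$ and $t_j=e^{\kappa\theta_j}\in\Gamma$. By (\ref{dist}) we have $x=\xi(t)$. Hence $t$ determines $x$, and $F(t)=0$. In view of proposition \ref{cosets}(b), it is enough to show that if $t$ is movable, then $x$ lies on a geodesic through two of the $a_j$.

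Suppose then that there is $m\in\ZZ^{d+1}\setminus\{0\}$ such that
$$
y(u):=\xi(t_0u^{m_0},\dots,t_du^{m_d})
$$
satisfies $\la y(u),y(u)\ra=1$ for all $u\in\CC^*$. Changing the signs of both $\theta_j$ and $m_j$ does not change $y(u)$, so we may assume that all $m_j\geq0$. Let $M>0$ be the largest of the $m_j$.

If $M$ were attained at a single index $j$, the coefficient of $u^{2M}$ in $\la y(u),y(u)\ra$ would be $t_j^2\la b_j,b_j\ra/4$. This is non-zero by (\ref{aniso}), a contradiction. After renumbering we therefore have $m_0=m_1=M$.

We now take $u=e^{-\kappa\theta_0/M}$. For each $j$,
$$
\la y(u),a_j\ra=\cosh\bigl(\kappa(\theta_j-m_j\theta_0/M)\bigr).
$$
These numbers are real, so $y(u)\in\RR^{d+1}$. Moreover $\la y(u),a_0\ra=1$. Lemma \ref{linalg}(b) shows that $y(u)=a_0$. The case $j=1$ of the last formula now reads
$$
\la a_0,a_1\ra=\cosh\bigl(\kappa(\theta_1-\theta_0)\bigr).
$$
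Consequently the Gram matrix of $(x,a_0,a_1)$ has entries $\cosh(\kappa(\varphi_i-\varphi_j))$, where $(\varphi_1,\varphi_2,\varphi_3)=(0,\theta_0,\theta_1)$. By the addition formula for $\cosh$, it has rank at most two. By lemma \ref{linalg}(c), the point $x$ lies in the plane spanned by $a_0$ and $a_1$.
\end{proof}

It remains to understand the points on a geodesic.

\begin{prop}\label{line}
There is an absolute constant $C_2\geq4$ with the following property. Let $L=X\cap P$ be a geodesic, where $P$ is a plane. Let $a\in L$, and let $b\in X\setminus L$ be a point which is not orthogonal to $P$. Then at most $C_2^{r+1}$ points $x\in L$ satisfy $\delta(x,a)\in\Lambda'$ and $\delta(x,b)\in\Lambda'$.
\end{prop}

\begin{proof}
We parametrise $L$ by (\ref{geod}) and put
$$
\lambda=\la a,b\ra+\kappa^{-1}\la v,b\ra,\qquad \mu=\la a,b\ra-\kappa^{-1}\la v,b\ra.
$$
By assumption $(\lambda,\mu)\neq(0,0)$. Write $b=b'+b''$ with $b'\in P$ and $b''\in P^\perp$. Then $b''$ is a non-zero element of $a^\perp$, so
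$$
\lambda\mu=\la b',b'\ra=1-\la b'',b''\ra\neq1.
$$

Let $x$ be as in the statement, with parameter $s$. The numbers $t_1=e^{\kappa s}=e^{\pm\kappa\delta(x,a)}$ and $t_2=e^{\kappa\delta(x,b)}$ lie in $\Gamma$, and $t_1$ determines $x$. Computing $2\la x,b\ra$ in two ways, we get
$$
\lambda t_1+\mu t_1^{-1}-t_2-t_2^{-1}=0.
$$
By proposition \ref{cosets}(b), it suffices to check that this equation has no movable zero. Suppose that
$$
\lambda t_1u^{m_1}+\mu t_1^{-1}u^{-m_1}=t_2u^{m_2}+t_2^{-1}u^{-m_2}
$$
identically in $u$, with $(m_1,m_2)\neq(0,0)$. If $m_2=0$, the right hand side is constant and the left hand side is not. So $m_2\neq0$, and then $m_1=\pm m_2$. Multiplying the coefficients of $u^{m_2}$ and $u^{-m_2}$ on each side gives $\lambda\mu=1$, a contradiction.
\end{proof}

\section{End of the proof of theorem \ref{main}.}\label{end}

Let $A\subset X$ have all its distances in $\Lambda'$, and let $W$ be the linear span of $A$. If $\dim W\leq2$, then $A$ lies on a geodesic and the theorem holds. Otherwise $X\cap W$ is a hyperbolic space or a sphere of dimension between $2$ and $d$. We may replace $X$ by it and assume that $A$ contains a basis $a_0,\dots,a_d$ of $\RR^{d+1}$. (In the spherical case $W^\perp$ is added to $R$ at the end.)

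Consider the $\binom{d+1}{2}$ geodesics through two of the $a_j$. We call one of them \emph{rich} if it contains more than $C_2^{r+1}$ points of $A$. By proposition \ref{simplex}, the number of points of $A$ lying on no rich geodesic is at most
$$
C_1^{r+1}+\binom{d+1}{2}C_2^{r+1}\leq C^{r+1}
$$
for a constant $C$ depending only on $d$. By proposition \ref{line}, if $L=X\cap P$ is rich, then every point of $A\setminus L$ is orthogonal to $P$.

In the hyperbolic case $\la x,y\ra\geq1$ for all $x,y\in X$. As $A$ does not lie on a geodesic, no geodesic is rich. This proves (a).

In the spherical case, let $P_1,\dots,P_k$ be the planes of the rich geodesics. For $i\neq j$, the plane $P_j$ contains at least five points of $A$, at most two of which lie in $P_i$. The others span $P_j$ and are orthogonal to $P_i$. Hence the planes are pairwise orthogonal. Let $R$ be the orthogonal complement of their sum. Then $A\cap R$ is exactly the set of points of $A$ lying on no rich geodesic. This proves (b).

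Corollary \ref{corEU} follows. After rescaling the curvature to $\pm1$, the distances lie in a $\QQ$-vector space of dimension one. The set is then contained in the union of at most $(d+1)/2$ geodesics and of at most $C^2$ points.

\section{Semi-algebraic metrics.}\label{semialg}

\subsection{Preliminaries.}

We use three standard facts about a semi-algebraic family of subsets of $\RR^n$ (see \cite{BCR}, chapter 2, and \cite{VDD}, chapters 3 and 4).
\begin{enumerate}
\item Each member is a union of a bounded number of cells, which again vary in a semi-algebraic family. Here a cell of dimension $k$ is a semi-algebraic analytic submanifold which is analytically diffeomorphic to $(0,1)^k$. In particular the finite members have bounded cardinality.
\item The members of dimension at most $k$ form a semi-algebraic family.
\item Each member of dimension less than $n$ lies in the zero set of a non-zero polynomial of bounded degree.
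\end{enumerate}

\subsection{Proof of theorem \ref{general}.}

Let $\delta$ be a logarithmic metric on $X$. We call a subset of $X$ \emph{linear} if it is isometric to a subset of $\RR$. Theorem \ref{general} is the case of the following proposition in which the family consists of $X$ alone.

\begin{prop}
For every semi-algebraic family of subsets $Z\subset X$ there is a constant $C$ with the following property. If $Z$ is in the family and the distances of a finite set $A\subset Z$ lie in a $\QQ$-vector space $\Lambda$ of dimension $r$, then $A$ is a union of at most $C^{r+1}$ linear sets.
\end{prop}

\begin{proof}
We argue by induction on the largest dimension $k$ of a member of the family. All constants below depend only on $\delta$ and the family. The case $k=0$ is clear, as a point is a linear set. By fact (1) and the induction hypothesis, we may assume that $Z$ is a cell of dimension $k\geq1$. We may also assume that $|A|>k$.

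Let $a_0,\dots,a_k$ be distinct points of $A$. The image of the map
$$
Z\longrightarrow\RR^{k+1},\qquad x\longmapsto\bigl(e^{\delta(x,a_0)},\dots,e^{\delta(x,a_k)}\bigr)
$$
has dimension at most $k$, and it varies in a semi-algebraic family as $Z$ and the $a_j$ vary. By fact (3), it lies in the zero set of a non-zero polynomial of bounded degree. We apply proposition \ref{cosets}(a) with $\Gamma=\exp(\Lambda)$. It shows that $A$ is covered by at most $C_3^{r+1}$ sets
\begin{equation}\label{level}
Z_{m,c}=\Bigl\{x\in Z:\ \sum_{j=0}^km_j\,\delta(x,a_j)=\log c\Bigr\},
\end{equation}
where $c>0$ and $m$ belongs to a fixed finite subset of $\ZZ^{k+1}\setminus\{0\}$. These sets vary in a semi-algebraic family.

Suppose first that $k\geq2$. We claim that $\dim Z_{m,c}<k$. Otherwise the equation in (\ref{level}) holds on a non-empty open subset of $Z$. As $Z\setminus\{a_0,\dots,a_k\}$ is connected, it holds there by analytic continuation, and on all of $Z$ by continuity. Choose $j$ with $m_j\neq0$. The equation shows that $\delta(\cdot,a_j)$ is analytic on $Z$ near $a_j$. This function attains its minimum $0$ at $a_j$, so it is $O(\|x-a_j\|^2)$ on $Z$. This contradicts property (2) of a logarithmic metric and proves the claim. We conclude by applying the induction hypothesis to the sets $Z_{m,c}$, using fact (2).

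Suppose now that $k=1$, so that $Z$ is an arc. We orient it and let $a_0$ be the first point of $A$. The function $f=\delta(\cdot,a_0)$ is analytic and positive on $\{x>a_0\}$ and tends to $0$ at $a_0$. It is therefore not constant on any subarc of $\{x>a_0\}$.

For each $a\in A\setminus\{a_0\}$, consider the covering (\ref{level}) attached to the pair $(a_0,a)$. By analytic continuation and fact (1), each of its sets either contains the arc $\{x>a\}$ or meets it in a bounded number of points. If none of them contains this arc, then at most $C_4^{r+1}$ points of $A$ lie beyond $a$. So this happens for at most $C_4^{r+1}+1$ points $a$. We set these points aside, together with $a_0$, as linear sets with one element.

For each remaining point $a$ we have an identity
$$
m_0f(x)+m_1\delta(x,a)=\log c\qquad(x>a),
$$
in which $m_1\neq0$ since $f$ is not constant. Letting $x$ tend to $a$, we obtain
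$$
\delta(x,a)=q(a)\bigl(f(x)-f(a)\bigr)\qquad(x>a),
$$
where $q(a)=-m_0/m_1$ lies in a fixed finite set. If $a<b$ are two such points with $q(a)=q(b)=q$, then
$$
\delta(a,b)=|qf(b)-qf(a)|.
$$
Thus the points with a given value of $q$ form a linear set. This finishes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Al} J. H. J. Almering, \emph{Rational quadrilaterals}, Indag. Math. 25 (1963), 192--199.

\bibitem{AE} N. H. Anning, P. Erd\H{o}s, \emph{Integral distances}, Bull. Amer. Math. Soc. 51 (1945), 598--600.

\bibitem{ABT} K. Ascher, L. Braune, A. Turchet, \emph{The Erd\H{o}s--Ulam problem, Lang's conjecture and uniformity}, Bull. London Math. Soc. 52 (2020), 1053--1063.

\bibitem{Ba} A. Baker, \emph{Transcendental Number Theory}, Cambridge University Press, 1975.

\bibitem{BCR} J. Bochnak, M. Coste, M.-F. Roy, \emph{Real Algebraic Geometry}, Springer, 1998.

\bibitem{VDD} L. van den Dries, \emph{Tame Topology and O-minimal Structures}, Cambridge University Press, 1998.

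\bibitem{Ep} D. Eppstein, \emph{Non-Euclidean Erd\H{o}s--Anning theorems}, Proceedings of the 41st International Symposium on Computational Geometry, 2025.

\bibitem{ESS} J.-H. Evertse, H. P. Schlickewei, W. M. Schmidt, \emph{Linear equations in variables which lie in a multiplicative group}, Ann. of Math. 155 (2002), 807--836.

\bibitem{GIP} R. Greenfeld, M. Iliopoulou, S. Peluse, \emph{On integer distance sets}, preprint, 2024.

\bibitem{KKPR} K. S. Kedlaya, A. Kolpakov, B. Poonen, M. Rubinstein, \emph{Space vectors forming rational angles}, preprint, 2020.

\bibitem{La} M. Laurent, \emph{\'Equations diophantiennes exponentielles}, Invent. Math. 78 (1984), 299--327.

\bibitem{SZ} J. Solymosi, F. de Zeeuw, \emph{On a question of Erd\H{o}s and Ulam}, Discrete Comput. Geom. 43 (2010), 393--401.

\end{thebibliography}

\end{document}
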